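\documentclass[12pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\title[A sharp threshold for exact approximation]{A sharp threshold for quantitative exact approximation by rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E(\Psi,\omega)$ be the set of real numbers that are $\Psi$-well approximable but not $(1-\omega)\Psi$-well approximable. Baker and Ward found, up to constants, the rate of decay of $\omega$ at which this set disappears, provided that $q^2$ divides $1/\Psi(q)$. Assuming only that $q\Psi(q)$ is non-increasing and summable, we prove the following.
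\begin{itemize}[leftmargin=2ex]
\item If $\Psi(q)\omega(q)\geq C\,\Psi(\lfloor 1/\Psi(q)\rfloor)$ with $C>2$, then $E(\Psi,\omega)$ is uncountable. For monotonic $\Psi\omega$ its Hausdorff measures obey a zero--infinity law.
\item The constant $2$ is optimal. This answers a question of Baker and Ward. If $1/\Psi$ is integer valued, the optimal constant is $1$.
\end{itemize}
Below this threshold we give, under two mild growth conditions, a criterion that decides non-emptiness and determines the dimension outside a borderline case. For $\Psi(q)=q^{-\tau}$ with $\tau\notin\N$ we show that the zero--infinity law persists even for exponentially small $\omega$.
\end{abstract}

\maketitle

\section{Introduction}

For a non-increasing function $\Psi:\N\to(0,\infty)$, let $W(\Psi)$ be the set of $x\in\R$ such that $|x-p/q|\leq\Psi(q)$ for infinitely many $(p,q)\in\Z\times\N$. The theory of exact approximation asks how much $W(\Psi)$ shrinks when $\Psi$ is made slightly smaller. Jarn\'ik \cite{Jar} showed that if $\Psi(q)=o(q^{-2})$, then some points of $W(\Psi)$ lie in none of the sets $W(c\Psi)$ with $c<1$. By work of Bugeaud \cite{Bug} and of Bugeaud and Moreira \cite{BM}, these points form a set of the same Hausdorff dimension as $W(\Psi)$. Versions of Jarn\'ik's existence theorem with an explicit error term were obtained by Akhunzhanov and Moshchevitin \cite{AM} and by Akhunzhanov \cite{Akh}.

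\subsection{The sets $E(\Psi,\omega)$}
Let $\omega:\N\to(0,1)$ tend to zero. Following Baker and Ward \cite{BW}, we write $E(\Psi,\omega)$ for the set of $x\in W(\Psi)$ such that
\[
\left|x-\frac pq\right|\geq(1-\omega(q))\Psi(q)
\]
for all sufficiently large $q\in\N$ and all $p\in\Z$. The natural cover gives
\begin{equation}\label{eq:upper}
\dim_H E(\Psi,\omega)\leq\inf\Big\{t\geq0:\sum_{q=1}^\infty q(\Psi(q)\omega(q))^t<\infty\Big\}.
\end{equation}
Two problems are posed in \cite{BW}.
\begin{itemize}
\item[Q1.] Decide when $E(\Psi,\omega)$ is non-empty.
\item[Q2.] Decide when \eqref{eq:upper} is an equality.
\end{itemize}

Suppose that $q^2\Psi(q)$ decreases to zero. Baker and Ward, whose functions are defined on $(0,\infty)$, proved that $E(\Psi,\omega)$ is uncountable if
\begin{equation}\label{eq:BW1}
\omega(q)\geq\frac{45}{\Psi(q)}\Psi\left(\frac1{2q\Psi(q)}\right)
\end{equation}
for large $q$ \cite[Theorem 1.1]{BW}. Their main result \cite[Theorem 1.5]{BW} concerns functions with the \emph{square divisibility} property that $1/\Psi(q)$ is an integer multiple of $q^2$. For these, \eqref{eq:BW1} can be relaxed to
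\begin{equation}\label{eq:BW2}
\omega(q)\geq\frac{45}{16\Psi(q)}\Psi\left(\frac1{8\Psi(q)}\right),
\end{equation}
while $E(\Psi,\omega)$ is empty if $\Psi(q)\omega(q)<c\,\Psi(1/\Psi(q))$ with $c<1$. If in addition $\sum q\Psi(q)<\infty$ and $q^2\Psi(q)\omega(q)$ is non-increasing, then in both non-empty cases they obtain equality in \eqref{eq:upper} \cite[Theorems 1.10 and 1.11]{BW}. They ask whether $E(\Psi,\omega)$ can be empty when $\Psi(q)\omega(q)\geq\Psi(1/\Psi(q))$.

Emptiness results were found independently by Pitcyn and Moshchevitin \cite{PM}. Gayfulin and Pitcyn \cite{GP} have since treated $\Psi(q)=1/(\gamma q^2)$ for constant $\gamma>5$. For general $\Psi(q)=o(q^{-2})$ we know of no improvement on \eqref{eq:BW1} in the literature.

\subsection{Main results: the threshold}
Throughout the paper we assume that
\begin{equation}\label{eq:standing}
q\Psi(q)\text{ is non-increasing},\qquad\sum_{q=1}^\infty q\Psi(q)<\infty,\qquad\lim_{q\to\infty}\omega(q)=0.
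\end{equation}
By a \emph{dimension function} we mean a continuous non-decreasing $f:(0,\infty)\to(0,\infty)$ such that $f(r)\to0$ as $r\to0$ and $f(r)/r$ is non-increasing. The associated Hausdorff measure is denoted by $\cH^f$.

Our first theorem shows that no divisibility is needed to reach the threshold of Baker and Ward.

\begin{thm}\label{thm:main}
Suppose that for all sufficiently large $q$
\begin{equation}\label{eq:threshold}
\omega(q)\geq\frac{C}{\Psi(q)}\Psi\left(\left\lfloor\frac1{\Psi(q)}\right\rfloor\right),
\end{equation}
where either $C>2$, or $C>1$ and $1/\Psi$ is integer valued. Then $E(\Psi,\omega)$ is uncountable. If moreover $\Psi\omega$ is non-increasing, then for every dimension function $f$
\[
\cH^f(E(\Psi,\omega))=\begin{cases}0&\text{if }\ \sum_{q}qf(\Psi(q)\omega(q))<\infty,\\[1mm]
\infty&\text{if }\ \sum_{q}qf(\Psi(q)\omega(q))=\infty,\end{cases}
\]
and in particular equality holds in \eqref{eq:upper}.
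\end{thm}

Each of \eqref{eq:BW1} and \eqref{eq:BW2} implies \eqref{eq:threshold} with $C=45/16>2$. So Theorem \ref{thm:main} contains both dimension theorems of \cite{BW}. Neither of its two constants can be lowered.

\begin{thm}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item For every $C\in(0,2)$ there are $\Psi(q)\sim q^{-3}$ and $\omega$, with $q^2\Psi(q)$ and $q^2\Psi(q)\omega(q)$ decreasing, such that \eqref{eq:threshold} holds for large $q$ and $E(\Psi,\omega)=\emptyset$.
\item Let $\tau\geq3$ be an integer, $\Psi(q)=q^{-\tau}$, and $\omega(q)=q^{-\tau(\tau-1)}$ for $q\geq2$, so that \eqref{eq:threshold} holds with $C=1$. Then $E(\Psi,\omega)$ is at most countable.
\end{enumerate}
\end{thm}

The first statement, with $C=1$, answers the question of Baker and Ward in the affirmative.

\subsection{Main results: below the threshold}
When \eqref{eq:threshold} fails, the answers to Q1 and Q2 depend on the arithmetic of the values of $\Psi$. From now on a \emph{fraction} is a rational number written in lowest terms with positive denominator. The \emph{window} of a fraction $p/q$ is
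\[
I(p/q)=\left[\frac pq+(1-\omega(q))\Psi(q),\ \frac pq+\Psi(q)\right].
\]
For $\lambda>0$ we say that a fraction $r/s\neq p/q$ \emph{$\lambda$-blocks} $p/q$ if
\[
I(p/q)\subset\left(\frac rs-\lambda\Psi(s),\ \frac rs+\lambda\Psi(s)\right).
\]
Let $\cQ_\lambda$ be the set of $q$ for which at least one fraction $p/q$ is not $\lambda$-blocked by any fraction of larger denominator, and put
\[
D(\lambda)=\inf\Big\{t\geq0:\sum_{q\in\cQ_\lambda}q(\Psi(q)\omega(q))^t<\infty\Big\}.
\]
Blocking with $\lambda<1$ is the mechanism behind the emptiness results of \cite{BW}. The next theorem says that there is no other mechanism. A single surviving window for each of infinitely many denominators already forces uncountability.

\begin{thm}\label{thm:criterion}
Suppose that
\begin{equation}\label{eq:log}
\sum_{q=2}^\infty q\Psi(q)(\log q)^a<\infty\quad\text{for some }a>0,
\end{equation}
and that for some $b\in\N$ and all sufficiently large $q$
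\begin{equation}\label{eq:poly}
\Psi(q)\omega(q)\geq\Psi\big(\lfloor q^b/\Psi(q)\rfloor\big).
\end{equation}
Let $0<\lambda'<1<\lambda$. Then the following hold.
\begin{enumerate}
\item $E(\Psi,\omega)$ is empty if $\cQ_{\lambda'}$ is finite, and uncountable if $\cQ_\lambda$ is infinite.
\item $D(\lambda)\leq\dim_HE(\Psi,\omega)\leq D(\lambda')$.
\end{enumerate}
\end{thm}

Condition \eqref{eq:poly} holds whenever $\Psi(q)\omega(q)$ is bounded below by a power of $q$, and no monotonicity of $\omega$ or $\Psi\omega$ is required. Under its hypotheses the theorem settles Q1 unless $\cQ_\lambda$ changes from infinite to finite exactly at $\lambda=1$. It settles Q2 unless the monotonic function $D$ jumps exactly at $\lambda=1$.

We now turn to $\Psi_\tau(q)=q^{-\tau}$ with $\tau>2$. For integer $\tau$ the threshold is at $\omega(q)=q^{-\tau(\tau-1)}$. For other $\tau$ the results of \cite{BW} apply when $\omega(q)\geq Cq^{-\tau(\tau-2)}$ with $C$ large. In fact $\omega$ may then be exponentially small.

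\begin{thm}\label{thm:power}
For every non-integer $\tau>2$ there is $c>0$ such that all conclusions of Theorem \ref{thm:main} hold for $\Psi=\Psi_\tau$ whenever $\omega(q)\geq e^{-cq}$ for all sufficiently large $q$.
\end{thm}

One might hope to drop the lower bound on $\omega$ altogether. This is possible for almost all $\tau$, but not for all non-integer $\tau$.

\begin{thm}\label{thm:allomega}\leavevmode
\begin{enumerate}
\item For Lebesgue almost every $\tau>2$, all conclusions of Theorem \ref{thm:main} hold for $\Psi=\Psi_\tau$ and every $\omega$.
\item If $\tau>2$ is rational and not an integer, then $E(\Psi_\tau,\omega)$ is uncountable for every $\omega$.
\item For a residual set of $\tau>2$ there exists $\omega$ with $E(\Psi_\tau,\omega)=\emptyset$.
\end{enumerate}
\end{thm}

Statement (3) is an analogue of \cite[Theorem 1]{PM}, where a Baire category argument is applied to a constant factor in front of $\Psi$.

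\begin{rem}
The convergence of $\sum q\Psi(q)$ is assumed in the dimension theorems of \cite{BW}, but not in the uncountability theorems of that paper. Our method needs it. We do not know whether the uncountability and dimension statements of Theorem \ref{thm:main} hold whenever $q^2\Psi(q)$ decreases to zero.
\end{rem}

The proofs in \cite{BW} analyse an individual window through continued fractions, and \eqref{eq:BW1} reflects the worst possible numerator $p$. We instead fix $q$ and count the numerators that are blocked. A blocking fraction $r/s$ produces a rational approximation to $q\Psi(q)$, a number that does not depend on $p$, and this approximation confines $p$ to one residue class modulo $q/\gcd(q,s)$. Fractions with $\gcd(q,s)$ small therefore block few numerators, and the others can be dealt with by a sieve. For Theorem \ref{thm:power} we also prove a substitute for Roth's theorem that is valid for most of the numbers $q^{\tau-1}$ (Proposition \ref{prop:roth}).

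Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:empty} contains the emptiness statements and upper bounds, and Section \ref{sec:tech} the arithmetic estimates. Theorems \ref{thm:main} and \ref{thm:criterion} are proved in Section \ref{sec:main}, and Theorems \ref{thm:power} and \ref{thm:allomega} in Section \ref{sec:power}.

\medskip
\noindent\textbf{Notation.} We put
\[
\delta=\Psi\omega,\qquad\Phi=(1-\omega)\Psi,\qquad\xi(x)=\sum_{s>x}s\Psi(s).
\]
The Lebesgue measure of $X\subset\R$ is $|X|$, and $B(x,r)=(x-r,x+r)$. We write $\varphi$ for Euler's function and $\mathrm d$ for the divisor function. We use the standard bounds $\mathrm d(q)=q^{o(1)}$, $\sum_{g\mid q}1/g\leq q/\varphi(q)\ll\log\log q$ and $\sum_{q\leq Q}q/\varphi(q)\ll Q$.

\section{Preliminaries}\label{sec:prelim}

\subsection{A closed set of positive measure}
By \eqref{eq:standing}, $\Psi$ is decreasing and $\xi(x)\to0$ as $x\to\infty$. For $T\in\N$ we have $T^2\Psi(T)\leq4\sum_{T/2<s\leq T}s\Psi(s)$. Hence
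\begin{equation}\label{eq:tail}
\sum_{j\geq0}(2^jS)^2\Psi(2^jS)\leq4\xi(S/2)\qquad(S\in\N),
\end{equation}
and in particular $q^2\Psi(q)\to0$. We shall often use that distinct fractions with denominators less than $T$ are more than $T^{-2}$ apart.

For $n\in\N$ consider the closed set
\[
F_n=\{x\in\R:|x-r/s|\geq\Phi(s)\text{ for every fraction }r/s\text{ with }s\geq n\}.
\]
Its complement in $(0,1)$ has measure at most $2\xi(n-1)$. We fix $n$ so large that $|F_n\cap(0,1)|>0$ and $\omega(s)\leq1/2$ for $s\geq n$, and we write $F=F_n$.

\begin{lem}\label{lem:F}
A point of $F$ that lies in infinitely many windows belongs to $E(\Psi,\omega)$.
\end{lem}

\begin{proof}
Such a point $x$ satisfies $0<x-p/q\leq\Psi(q)=o(1/q)$ for arbitrarily large $q$. So $x\in W(\Psi)$ and $x$ is irrational. We must show that $|x-r/s|\geq\Phi(ms)$ for all fractions $r/s$ and all $m\in\N$ with $ms$ large. For $s<n$ this holds because $x$ is irrational. For $s\geq n$ it follows from $x\in F$, since $\Phi(ms)\leq\Psi(s)/m\leq\Phi(s)$ when $m\geq2$.
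\end{proof}

\subsection{Sifted sets}
Let $L,q\in\N$. For each prime $\ell\mid q$, remove from $\Z$ at most $L$ residue classes whose moduli are powers of $\ell$ dividing $q$. If the remaining set is non-empty, we call it an \emph{$L$-sifted set modulo $q$}.

\begin{lem}\label{lem:sift}
An $L$-sifted set modulo $q$ has density $\theta\gg_L(\varphi(q)/q)^{2L}$. Its indicator function is a sum of at most $\mathrm d(q)^L$ terms, each of which is $\pm1$ times the indicator function of a residue class modulo a divisor of $q$.
\end{lem}

\begin{proof}
Two classes modulo powers of $\ell$ are nested or disjoint. So we may assume that those removed at $\ell$ are disjoint, with moduli $\ell^{e_1}\leq\dots\leq\ell^{e_k}$, where $k\leq L$. The indicator function of the set is a product over $\ell\mid q$ of factors with at most $L+1\leq2^L$ terms each. Expanding the product gives the second claim.

Put $x_j=1-\sum_{i\leq j}\ell^{-e_i}$. For $j\geq 1$ this is a positive multiple of $\ell^{-e_j}$, so $x_{j-1}\leq2x_j$. Hence the density $x_k$ at $\ell$ is at least $2^{-L}$. For $\ell\geq2L$ we also have $x_k\geq1-L/\ell\geq(1-1/\ell)^{2L}$. The first claim now follows from the Chinese remainder theorem.
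\end{proof}

\subsection{Limsup sets}
We use the following theorem of Aistleitner, Borda and Hauke.

\begin{thm}[{\cite[Theorem 1]{ABH}}]\label{thm:ABH}
Let $0\leq\rho(q)\leq1/(2q)$, and suppose that $M_Q=\sum_{q\leq Q}2\varphi(q)\rho(q)$ tends to infinity. Then for almost every $x$, the number of fractions $p/q$ with $q\leq Q$ and $|x-p/q|\leq\rho(q)$ is asymptotic to $M_Q$.
\end{thm}

The next lemma is a version, relative to $F$, of the Mass Transference Principle of Beresnevich and Velani \cite{BV}. We argue directly with covers. For an earlier approach to mass transference through covers and Hausdorff content, see Eriksson-Bique \cite{EB}.

\begin{lem}\label{lem:MTP}
Let $f$ be a dimension function with $f(r)/r\to\infty$ as $r\to0$, and let $0<\kappa\leq1$. Let $(I_i)$ be closed intervals with $0<|I_i|\to0$ and $|I_i\cap F|\geq\kappa|I_i|$. Suppose that almost every $x\in F\cap(0,1)$ satisfies $\dist(x,I_i)\leq f(|I_i|)$ for infinitely many $i$. Then $\cH^f(F\cap\limsup I_i)=\infty$.
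\end{lem}

\begin{proof}
Suppose not. Then $F\cap\limsup I_i$ has covers by arbitrarily short open intervals $U_j$ for which $\sum_jf(|U_j|)$ stays bounded. Since $f(r)/r\to\infty$, we can choose such a cover so that $f(|U_j|)\geq|U_j|$ for all $j$, and so that $U=\bigcup_j U_j$ has measure less than $|F\cap(0,1)|$. The set $K=F\setminus U$ is closed and $|K\cap(0,1)|>0$. The function
\[
G=\sum_j\frac{f(|U_j|)}{|U_j|}\mathbf 1_{U_j}
\]
is integrable and vanishes on $K$.

Let $I$ be an interval, let $r=f(|I|)$, and let $I^*$ be the closed $r$-neighbourhood of $I$. We claim that
\begin{equation}\label{eq:heavy}
|I\cap U|\geq\kappa|I|\quad\Longrightarrow\quad\int_{I^*}G\geq\kappa r.
\end{equation}
If every $U_j$ that meets $I$ has $|U_j|\leq|I|$, then $G\geq r/|I|$ on $I\cap U$, which suffices. Otherwise take $U_j$ meeting $I$ with $|U_j|>|I|$. If $|U_j|\leq r$, then $U_j\subset I^*$ and the integral is at least $f(|U_j|)\geq r$. If $|U_j|>r$, then $|U_j\cap I^*|\geq r$, and $G\geq1$ on $U_j$. This proves \eqref{eq:heavy}.

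Now let $O\subset(0,1)$ be an open interval with $|O\cap K|>0$, and put $r_i=f(|I_i|)$. By the hypothesis and the Lebesgue differentiation theorem, there is $x\in O\cap K$ such that $\int_{B(x,r)}G=o(r)$ as $r\to0$, and $\dist(x,I_i)\leq r_i$ for infinitely many $i$. For large such $i$ we have $I_i\subset O$ and $I_i^*\subset B(x,4r_i)$. So \eqref{eq:heavy} gives $|I_i\cap U|<\kappa|I_i|$, and therefore $|I_i\cap K|>0$.

We may now replace $O$ by the interior of $I_i$ and repeat. This yields nested intervals $I_{i_1}\supset I_{i_2}\supset\cdots$ with $i_k\to\infty$, all of which meet $K$. Their common point lies in $F\cap\limsup I_i$ but not in $U$, a contradiction.
\end{proof}

\section{Proof of the empty statements and upper bounds}\label{sec:empty}

The arguments in this section are variations on the proof of \cite[Theorem 1.6]{BW}.

\begin{lem}\label{lem:upper}
Let $0<\lambda'<1$. If $\cQ_{\lambda'}$ is finite, then $E(\Psi,\omega)=\emptyset$. If $f$ is a dimension function with $\sum_{q\in\cQ_{\lambda'}}qf(\delta(q))<\infty$, then $\cH^f(E(\Psi,\omega))=0$.
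\end{lem}

\begin{proof}
Let $x\in E(\Psi,\omega)$. Then $x$ is irrational. As $\Psi$ is decreasing, infinitely many fractions satisfy $\Phi(q)\leq|x-p/q|\leq\Psi(q)$. For each of them, $x\in I(p/q)$ or $-x\in I(-p/q)$. If $q\notin\cQ_{\lambda'}$, it follows that $|x-r/s|<\lambda'\Psi(s)$ for some $r/s$ with $s>q$. This is impossible for large $q$, because then $\lambda'\Psi(s)\leq\Phi(s)$.

Thus $x$ or $-x$ lies in a window of denominator $q$ for infinitely many $q\in\cQ_{\lambda'}$. This proves the first claim. A bounded interval meets $O(q)$ windows of denominator $q$, each of length $\delta(q)$, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) Choose $b\in(C/2,1)$ and put
\[
\Psi(q)=q^{-3}+bq^{-9},\qquad\omega(q)=2bq^{-9}/\Psi(q).
\]
Then $\Psi(\lfloor1/\Psi(q)\rfloor)\sim q^{-9}$, so \eqref{eq:threshold} holds for large $q$. Also $\Phi(q)=q^{-3}-bq^{-9}$. If $\Phi(q)\leq|x-p/q|\leq\Psi(q)$, then $x$ is within $bq^{-9}$ of one of $p/q\pm q^{-3}$. That is, $|x-r/s|\leq bs^{-3}$ with $s=q^3$ and $r\in\Z$. Since $bs^{-3}<\Phi(s)$ for large $s$, no $x$ belongs to $E(\Psi,\omega)$.

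(2) Here $\delta(q)=\Psi(q^\tau)$. Let $x\in E(\Psi,\omega)$, and take a solution of $|x-p/q|\leq\Psi(q)$ with $q$ large. Since $|x-p/q|\geq\Phi(q)$, we have
\[
x=\frac pq\pm(q^{-\tau}-t)\quad\text{with}\quad0\leq t\leq\Psi(q^\tau).
\]
So $p/q\pm q^{-\tau}$, written with denominator $q^\tau$, is another solution, lying on the opposite side of $x$. Iterating gives $x=p/q\pm\sum_{i\geq1}(-1)^{i-1}q^{-\tau^i}$. There are only countably many such numbers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allomega}(3)]
The Liouville numbers are residual. Hence so is the set of $\tau>2$ for which $q^{-\tau}$ is a Liouville number for every integer $q\geq2$. Fix such a $\tau$. For each $q\geq2$ choose $u,v\in\N$ with $|q^{-\tau}-u/v|<(qv)^{-\tau}/4$. Then choose $\omega(q)\in(0,1/q]$ so that $\delta(q)\leq(qv)^{-\tau}/4$. If $\Phi(q)\leq|x-p/q|\leq\Psi_\tau(q)$, then for one choice of sign
\[
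\left|x-\frac{pv\pm qu}{qv}\right|<\frac12(qv)^{-\tau}\leq\Phi(qv).
\]
Hence $E(\Psi_\tau,\omega)=\emptyset$.
\end{proof}

\section{Technical results}\label{sec:tech}

\subsection{Technical results for Theorems \ref{thm:main} and \ref{thm:criterion}}\label{sec:tech1}
Fix $\lambda>1$ and $A\in\N$, and put
\[
\kappa=\frac{\lambda-1}{2(\lambda+1)},\qquad L=7A.
\]
We say ``blocks'' for ``$\lambda$-blocks''. Implied constants, and the meaning of ``large'', may depend on $\Psi$, $\omega$, $\lambda$ and $A$.

We first show that if no single fraction blocks a window, then all fractions together leave a fixed proportion of it uncovered.

\begin{lem}\label{lem:unblocked}
Let $q$ be large, and suppose that $p/q$ is not blocked by any fraction $r/s$ with $s>q^{1/4}$. Then the intervals $B(r/s,\Psi(s))$ with $s>q^{1/4}$ and $r/s\neq p/q$ cover a subset of $I(p/q)$ of measure at most $(1-\kappa)\delta(q)$.
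\end{lem}

\begin{proof}
Write $I=I(p/q)$, and consider only those intervals $J=B(r/s,\Psi(s))$ that meet $I$. Since $I$ also contains a point at distance at least $\lambda\Psi(s)$ from $r/s$, we have
\[
|I\setminus J|\geq(\lambda-1)\Psi(s)\geq\tfrac12(\lambda-1)|I\cap J|.
\]
It follows that $|I\cap J|\leq(1-2\kappa)\delta(q)$ and that $\Psi(s)\leq\delta(q)/(\lambda-1)$. So all the centres $r/s$ lie in an interval of length $\Delta=\delta(q)/(2\kappa)$.

Let $S=\lfloor\Delta^{-1/2}\rfloor$, which tends to infinity with $q$. At most one centre has $s<S$. For $T=2^jS$, at most $1+4T^2\Delta\leq8T^2\Delta$ centres have $T\leq s<2T$. By \eqref{eq:tail}, the intervals with $s\geq S$ have total length at most $64\Delta\,\xi(S/2)$. This is less than $\kappa\delta(q)$ for large $q$.
\end{proof}

The following change of variables removes the dependence on $p$. Given distinct fractions $p/q$ and $r/s$, put
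\begin{equation}\label{eq:uv}
g=\gcd(q,s),\qquad v=\frac sg,\qquad u=r\frac qg-pv.
\end{equation}
Since $v$ is coprime to both $r$ and $q/g$, the quotient $u/v=q(r/s-p/q)$ is a non-zero fraction. Moreover $pv\equiv-u\pmod{q/g}$. So for given $q$, the pair $(g,u/v)$ determines $p$ modulo $q/g$. If $r/s$ blocks $p/q$, then considering the right endpoint of the window gives
\begin{equation}\label{eq:approx}
\left|\frac rs-\frac pq-\Psi(q)\right|<\lambda\Psi(s),\qquad\text{that is,}\qquad\left|\frac uv-q\Psi(q)\right|<\lambda q\Psi(gv).
\end{equation}

\begin{lem}\label{lem:count}
Let $q$ be large. The number of fractions $p/q\in(0,1)$ that are blocked by some $r/s$ satisfying either $q^{1/4}<s\leq q$ or
\begin{equation}\label{eq:minor}
q<s\leq q^A/\Psi(q)\quad\text{and}\quad\gcd(q,s)\leq q^{3/4}
\end{equation}
is $O\big(q^{4/5}+q^2\xi(q^{1/4})/\varphi(q)\big)$.
\end{lem}

\begin{proof}
Suppose first that $s\leq q$. By \eqref{eq:approx}, the integer $k=ps-rq$ satisfies $0<|k|<2\lambda qs\Psi(s)$. Fix $s$. As $k$ is a multiple of $g=\gcd(q,s)$, it takes at most $4\lambda qs\Psi(s)/g$ values, and each of them allows at most $g$ values of $p$. Summing over $s>q^{1/4}$ gives at most $4\lambda q\,\xi(q^{1/4})$ numerators.

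Now suppose that \eqref{eq:minor} holds. Then \eqref{eq:approx} gives $1/(qs)\leq|r/s-p/q|<2\lambda\Psi(q)$. Hence
\[
s\geq S:=\left\lceil\frac1{2\lambda q\Psi(q)}\right\rceil\geq q\qquad\text{and}\qquad s\leq2\lambda q^{A+1}S.
\]
So $s$ lies in one of $O(\log q)$ ranges $[T,2T)$ with $T=2^jS$. Fix $T$ and $g$. The fractions $u/v$ that occur have $v<2T/g$, and by \eqref{eq:approx} they lie in an interval of length $2\lambda q\Psi(T)$. There are at most $1+8\lambda qT^2\Psi(T)/g^2$ of them, and each allows at most $g$ values of $p$. By \eqref{eq:tail}, the total is
\[
\ll\sum_{g\mid q,\ g\leq q^{3/4}}\left(g\log q+\frac{q\,\xi(q/2)}g\right)\ll q^{4/5}+\frac{q^2}{\varphi(q)}\xi(q^{1/4}).\qedhere
\]
\end{proof}

We call $q$ \emph{free} if there is an $L$-sifted set $\cS_q$ modulo $q$, consisting of integers coprime to $q$, with the following property: for $p\in\cS_q$, every fraction $r/s$ with $s>q$ that blocks $p/q$ satisfies \eqref{eq:minor}. For each free $q$ we fix such a set and denote its density by $\theta_q$.

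\begin{lem}\label{lem:free}
Let $q$ be large, and suppose that no fraction $p/q$ is blocked by a fraction $r/s$ with $s>q^A/\Psi(q)$. Then $q$ is free in each of the following cases.
\begin{enumerate}[(a)]
\item $q\in\cQ_\lambda$.
\item All prime factors of $q$ exceed $L$, and no fraction $p/q$ is blocked by a fraction whose denominator is a multiple of $q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y_i=u_i/v_i$, for $1\leq i\leq k$, be the non-zero fractions $u/v$ with
\begin{equation}\label{eq:major}
v\leq\frac{q^A}{\Psi(q)}\qquad\text{and}\qquad\left|\frac uv-q\Psi(q)\right|<\frac1{2q^{1/2}v^2}.
\end{equation}
Since $|u_i|\geq1$, we have $v_i>1/(2q\Psi(q))>q$. So the ratio of any two of the $v_i$ is less than $2q^{A+1}\leq q^{3A}$. On the other hand, if $i\neq j$ and $v_i\leq v_j$, then $1/(v_iv_j)<q^{-1/2}v_i^{-2}$, so $v_j>q^{1/2}v_i$. Hence $k\leq6A<L$.

Put $u_0=0$ and $v_0=1$, and let $d_i(p)=\gcd(pv_i+u_i,q)$ for $0\leq i\leq k$. The denominator of $(p+y_i)/q$ in lowest terms is $qv_i/d_i(p)$. So for $i\geq1$ and $p$ coprime to $q$, this number blocks $p/q$ if and only if
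\begin{equation}\label{eq:blocki}
[\Phi(q),\Psi(q)]\subset B\left(\frac{y_i}q,\ \lambda\Psi\Big(\frac{qv_i}{d_i(p)}\Big)\right).
\end{equation}

There is an integer $p_0$ coprime to $q$ for which \eqref{eq:blocki} fails for every $i\geq1$. In case (a) this follows from the definition of $\cQ_\lambda$, because $qv_i/d_i(p)\geq v_i>q$. In case (b), each congruence $pv_i+u_i\equiv0$ has at most one solution modulo each prime factor of $q$. As $k+1\leq L$, we can choose $p_0$ with $d_i(p_0)=1$ for all $0\leq i\leq k$. The denominators $qv_i/d_i(p_0)$ are then multiples of $q$, so \eqref{eq:blocki} fails by hypothesis.

Define
\[
\cS_q=\{p\in\Z:\ d_i(p)\text{ divides }d_i(p_0)\text{ for }0\leq i\leq k\}.
\]
Let $\ell\mid q$ be prime, and let $\ell^w$ be the exact power of $\ell$ dividing $d_i(p_0)$. If $\ell^{w+1}\nmid q$, the $i$th condition imposes nothing at $\ell$. Otherwise it removes at most one class modulo $\ell^{w+1}$. As $p_0\in\cS_q$, this is an $L$-sifted set. Its elements are coprime to $q$ by the condition with $i=0$. Since $\Psi$ is decreasing, \eqref{eq:blocki} fails for all $p\in\cS_q$ and all $i\geq1$.

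Finally, suppose that $p\in\cS_q$ and that $p/q$ is blocked by some $r/s$ with $s>q$ for which \eqref{eq:minor} fails. Then $s\leq q^A/\Psi(q)$ by hypothesis, so $g>q^{3/4}$ in \eqref{eq:uv}. As $q$ is large, $\lambda\Psi(s)\leq1/(2s^2)$, and \eqref{eq:approx} implies \eqref{eq:major}. Thus $r/s=(p+y_i)/q$ for some $i\geq1$, which we have just excluded.
\end{proof}

Call a fraction $p/q\in(0,1)$ \emph{good} if $|I(p/q)\cap F|\geq\kappa\delta(q)$.

\begin{prop}\label{prop:good}
Let $\cQ$ be a set of free integers. Assume that $q/\varphi(q)$ is bounded on $\cQ$, or that \eqref{eq:log} holds. Let $B\subset(0,1)$ be an interval with $|B\setminus F|\leq|B|/4$. Then for all sufficiently large $q\in\cQ$ there are at least $\theta_qq|B|/2$ integers $p\in\cS_q$ such that $p/q$ is good and $B(p/q,q^{-1/2})\subset B$.
\end{prop}

\begin{proof}
Let $V$ be the union of the intervals $B(r/s,\Phi(s))$ over all fractions with $n\leq s\leq q^{1/4}$. It is disjoint from $F$. So $B\setminus V$ is a disjoint union of $O(q^{1/2})$ intervals of total length at least $3|B|/4$.

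By Lemma \ref{lem:sift}, any interval $J$ contains $\theta_qq|J|+O(q^{1/4})$ points $p/q$ with $p\in\cS_q$. All but at most one of them satisfy $I(p/q)\subset J$, since $\Psi(q)<1/q$. Hence at least $\frac34\theta_qq|B|-O(q^{3/4})$ integers $p\in\cS_q$ satisfy both $I(p/q)\subset B\setminus V$ and $B(p/q,q^{-1/2})\subset B$.

Discard those $p$ for which $p/q$ is blocked by a fraction of denominator greater than $q^{1/4}$. As $q$ is free, they are all counted in Lemma \ref{lem:count}. By Lemma \ref{lem:sift}, their number is $o(\theta_qq)$ provided that
\[
\big(q/\varphi(q)\big)^{2L+1}\xi(q^{1/4})\to0\qquad\text{along }\cQ.
\]
This is clear if $q/\varphi(q)$ is bounded. It also holds under \eqref{eq:log}, which gives $\xi(q^{1/4})\ll(\log q)^{-a}$. For the remaining $p$, the window $I(p/q)$ is disjoint from $V$ and from $B(p/q,\Phi(q))$. So $p/q$ is good by Lemma \ref{lem:unblocked}.
\end{proof}

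\subsection{Technical results for Theorems \ref{thm:power} and \ref{thm:allomega}}
Apart from the restriction on prime factors, the hypotheses of Lemma \ref{lem:free}(b) amount to the following condition on $q$:
\begin{equation}\label{eq:dagger}
\text{no fraction $p/q$ is blocked by any $r/s$ with $q\mid s$ or $s>q^A/\Psi(q)$.}
\end{equation}
For $\Psi=\Psi_\tau$ this condition is governed by the solutions $(u,v)\in\Z\times\N$ of
\begin{equation}\label{eq:star}
\left|q^{\tau-1}\frac uv-1\right|\leq v^{-\mu}.
\end{equation}

\begin{lem}\label{lem:power}
Let $\Psi=\Psi_\tau$, $2<\mu<\tau$, $\lambda=2$ and $A\geq(\tau+1)/(\tau-\mu)$. If $q$ is large and \eqref{eq:star} has no solution with $q\leq v\leq2q/\omega(q)$, then \eqref{eq:dagger} holds.
\end{lem}

\begin{proof}
Suppose that $r/s$ blocks $p/q$, and define $u\neq0$ and $v$ by \eqref{eq:uv}. Comparing lengths gives $q^{-\tau}\omega(q)<4s^{-\tau}$, so $v\leq s\leq2q/\omega(q)$. By \eqref{eq:approx},
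\[
|q^{\tau-1}u/v-1|<2(q/s)^\tau.
\]
If $q\mid s$, the right side equals $2v^{-\tau}$. Then $u\neq0$ forces $v\geq q^{\tau-1}/3\geq q$, and \eqref{eq:star} follows. If $s>q^{A+\tau}$, then $v\geq s/q\geq q$, and the right side is at most $2q^{\tau-A(\tau-\mu)}s^{-\mu}\leq v^{-\mu}$. Both cases contradict the hypothesis.
\end{proof}

\begin{prop}\label{prop:roth}
Let $\tau>2$ be a non-integer, and let $\mu>2$ and $\beta>0$. There is $c>0$ such that, for all sufficiently large $Q\in\N$, at most $\beta Q$ integers $q\in[Q,2Q)$ admit a solution of \eqref{eq:star} with $Q\leq v\leq e^{cQ}$.
\end{prop}

The proof uses an auxiliary function constructed by the box principle, in the manner of Thue and Siegel. It shows that approximations belonging to nearby values of $q$ are values of a single rational function. Forcing rational points on or near a short arc onto an algebraic curve is a familiar device; compare Bombieri and Pila \cite{BP} and Huxley \cite{Hux}. The differential equation of $z^{1-\tau}$ then forces $\tau$ to be close to an integer.

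\begin{proof}
Decreasing $\mu$ only adds solutions, so we may assume that $\mu\leq3$. Put
\[
\alpha=\tau-1,\qquad\eta=\frac{\mu-2}{20},\qquad M=\left\lceil\frac4\eta\right\rceil,\qquad\gamma=\frac\eta{18M}.
\]
Then $\eta\leq1/20$ and $(1-\eta)\mu\geq2+17\eta$. Let $Q\leq S\leq e^{cQ}$. Call $q$ \emph{$S$-exceptional} if \eqref{eq:star} has a solution with $S^{1-\eta}<v\leq S$. Set
\[
V=\frac Q{\log S},\qquad m=\left\lceil\frac{8\log S}{\log V}\right\rceil,\qquad N=Mm,\qquad H=NV^\gamma.
\]
We have $1/c\leq V\leq S$, and so $S^8\leq V^m\leq S^9$. If $c$ is small enough in terms of $\mu$, it follows that
\begin{equation}\label{eq:params}
\Big(\frac{6eH}N\Big)^N\leq V^{2\gamma N}\leq S^\eta,\qquad\frac{4H}Q\leq\frac{36MV^{\gamma-1}}{\log V}\leq V^{-1/2}\leq\frac12.
\end{equation}

We claim that if $Q$ is large, then for every such $S$ and every integer $q_0\in[Q,2Q)$, the interval $[q_0,q_0+H]$ contains fewer than $N$ integers that are $S$-exceptional.

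The claim implies the proposition. Indeed, it shows that $[Q,2Q)$ contains at most $2QN/H=2QV^{-\gamma}$ integers that are $S$-exceptional. Apply this with $\log S=(1-\eta)^icQ$ for all $i\geq0$ such that $S\geq Q$. This covers all $v\in[Q,e^{cQ}]$. The total is at most $2Qc^\gamma/(1-(1-\eta)^\gamma)$, which is less than $\beta Q$ for small $c$. We prove the claim in four steps.

\medskip
\noindent\textbf{Step 1. Interpolation.} Let $h(z)=(q_0+z)^{-\alpha}$, and let $\|\cdot\|$ be the supremum norm on the complex disc $|z|\leq2H$. Let $h_m$ be the Taylor polynomial of $h$ at $0$ of degree $m$. Since $|h|\leq1$ on $|z|\leq Q/2$, Cauchy's estimates and \eqref{eq:params} give
\[
\|h-h_m\|\leq(4H/Q)^m\leq S^{-4}.
\]
Put $X=S^{1+5\eta}$. Let $\mathcal P$ be the set of polynomials $\sum_{0\leq j<N-m}a_j\binom zj$ with $a_j\in\Z$ and $|a_j|\leq X$. They take integer values on $\Z$. As $N\leq H$, every $P\in\mathcal P$ satisfies
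\[
\|P\|\leq X\sum_{j\leq N}\frac{(3H)^j}{j!}\leq X\Big(\frac{3eH}N\Big)^N\leq S^{1+6\eta}.
\]

Let $x_1<\dots<x_N$ be integers in $[0,H]$. Then $\prod_{j\neq i}|x_i-x_j|\geq(i-1)!\,(N-i)!$. By Lagrange's formula, every polynomial $G$ of degree less than $N$ satisfies
\[
\|G\|\leq\frac{(6H)^{N-1}}{(N-1)!}\max_i|G(x_i)|\leq S^\eta\max_i|G(x_i)|.
\]
For $P,R\in\mathcal P$ put $Y=P-hR$. We apply the last bound to $G=P-h_mR$, which differs from $Y$ by at most $S^{-3+6\eta}$ in norm. For large $Q$ this gives
\begin{equation}\label{eq:interp}
\|Y\|\leq S^\eta\max_i|Y(x_i)|+S^{-5/2}.
\end{equation}

\medskip
\noindent\textbf{Step 2. The auxiliary function.} There are more than $X^{2(N-m)}$ pairs $(P,R)\in\mathcal P^2$ whose coefficients $a_j$ are all non-negative. For each pair, the vector $(Y(0),\dots,Y(N-1))$ lies in the cube $[-2S^{1+6\eta},2S^{1+6\eta}]^N$. Divide each side of the cube into $\lfloor X^{2-2/M}\rfloor$ equal parts. This gives at most $X^{2(N-m)}$ cells, so two of the vectors share a cell. Subtracting, we find $P,R\in\mathcal P$, not both zero, with
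\[
|Y(i)|\leq8S^{1+6\eta}X^{-2+2/M}\leq8S^{-1-3\eta}\qquad(0\leq i<N).
\]
Here we used $X^{2/M}\leq S^{4/M}\leq S^\eta$. By \eqref{eq:interp}, $\|Y\|\leq9S^{-1-2\eta}$.

\medskip
\noindent\textbf{Step 3. Extrapolation.} Suppose that $q_0+x_1,\dots,q_0+x_N$ are $S$-exceptional, where $0\leq x_1<\dots<x_N\leq H$. The corresponding solutions $(u_i,v_i)$ satisfy $u_i\neq0$, $v_i\leq S$ and
\[
|h(x_i)-u_i/v_i|\leq Q^{-1}S^{-2-17\eta}.
\]
The integer
\[
v_iP(x_i)-u_iR(x_i)=v_iY(x_i)+v_i\big(h(x_i)-u_i/v_i\big)R(x_i)
\]
has absolute value at most $9S^{-2\eta}+S^{-11\eta}<1$, so it is zero. This has two consequences. First, neither $P$ nor $R$ is the zero polynomial, since the other would then have $N$ roots and would vanish too. Second,
\[
|Y(x_i)|=|h(x_i)-u_i/v_i|\,|R(x_i)|\leq Q^{-1}S^{-1-11\eta}.
\]
As $Q\leq S$ and $\eta\leq1/20$, inequality \eqref{eq:interp} now gives $\|Y\|\leq2Q^{-1}S^{-1-10\eta}$.

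\medskip
\noindent\textbf{Step 4. The differential equation.} Consider the polynomial
\[
Z=(q_0+z)(P'R-PR')+\alpha PR.
\]
Substituting $P=Y+hR$ and using $(q_0+z)h'=-\alpha h$, we obtain
\[
Z=(q_0+z)(Y'R-YR')+\alpha YR.
\]
On the circle $|z|=H$ we have $|q_0+z|\leq3Q$, and Cauchy's estimates give $|Y'|\leq\|Y\|$ and $|R'|\leq\|R\|$. So on this circle
\[
|Z|\leq(6Q+\alpha)\|Y\|\,\|R\|\leq14S^{-4\eta}.
\]
Let $i=\deg P$ and $j=\deg R$. The leading coefficients of $P$ and $R$ have absolute values at least $1/i!\geq H^{-i}$ and $1/j!\geq H^{-j}$ respectively. The coefficient of $z^{i+j}$ in $Z$ is their product multiplied by $\alpha+i-j$. Cauchy's estimate for this coefficient yields
\[
|\alpha+i-j|\leq14S^{-4\eta}\leq14Q^{-4\eta}.
\]
Since $\alpha\notin\Z$, this is false for large $Q$. The claim follows.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:criterion}}\label{sec:main}

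We keep the notation of Section \ref{sec:tech1}. All our lower bounds come from the next proposition.

\begin{prop}\label{prop:measure}
Let $\cQ$ be an infinite set of free integers. Assume that $q/\varphi(q)$ is bounded on $\cQ$, or that \eqref{eq:log} holds. Then $E(\Psi,\omega)$ is uncountable. Moreover, for a dimension function $f$ we have $\cH^f(E(\Psi,\omega))=\infty$ in each of the following cases.
\begin{enumerate}[(a)]
\item $q/\varphi(q)$ is bounded on $\cQ$ and $\sum_{q\in\cQ}qf(\delta(q))=\infty$.
\item $\sum_{q\in\cQ}q^{1-\epsilon}f(\delta(q))=\infty$ for some $\epsilon\in(0,1/2]$.
\end{enumerate}
\end{prop}

\begin{proof}
Uncountability follows from case (b). To see this, choose an infinite set $\cQ'\subset\cQ$ with $\sum_{q\in\cQ'}q^{-1/2}<\infty$. Then
\[
f(r)=\sum_{q\in\cQ'}q^{-1/2}\min\{1,r/\delta(q)\}
\]
is a dimension function with $q^{1/2}f(\delta(q))\geq1$ on $\cQ'$, and countable sets are $\cH^f$-null.

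Now assume (a) or (b). Since $\sum q\Psi(q)$ converges, $f(r)/r\to\infty$ as $r\to0$. For the same reason we may discard from $\cQ$ all $q$ with $f(\delta(q))<2\Psi(q)$. In the rest of the proof $q$ and $q'$ range over $\cQ$. Put
\[
\rho(q)=\tfrac12\min\{f(\delta(q)),q^{-1}\}\ \text{ in case (a)},\qquad\rho(q)=\tfrac12\min\{f(\delta(q)),q^{-1/2}\}\ \text{ in case (b)}.
\]
Let $N_Q(x)$ be the number of fractions $p/q$ with $q\leq Q$ and $|x-p/q|\leq\rho(q)$, where in case (b) we count only $p\in\cS_q$. Let $M_Q=\int_0^1N_Q$. There is $\gamma\in(0,1]$ such that for all $Q$
\begin{equation}\label{eq:gamma}
\sum_{q\leq Q}2\theta_qq\rho(q)\geq\gamma M_Q.
\end{equation}
In case (a) this follows from Lemma \ref{lem:sift}. In case (b) it is an equality with $\gamma=1$.

\medskip
\noindent\textbf{Step 1.} We show that, along some sequence of $Q$,
\begin{equation}\label{eq:L1}
M_Q\to\infty\qquad\text{and}\qquad N_Q/M_Q\to1\ \text{ in }L^1(0,1).
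\end{equation}
In case (a) the series $\sum\varphi(q)\rho(q)$ diverges. So \eqref{eq:L1} follows from Theorem \ref{thm:ABH} and Scheff\'e's lemma.

In case (b) we use a variance estimate of a classical kind (cf.\ \cite{Har}). The series $\sum q^{1-\epsilon}\rho(q)$ diverges. By partial summation,
\[
\Sigma_Q:=\sum_{q\leq Q}q\rho(q)\geq Q^{\epsilon/2}
\]
for infinitely many $Q$. Lemma \ref{lem:sift} gives $M_Q\geq Q^{-o(1)}\Sigma_Q$. It also shows that the contribution of each $q\leq Q$ to $N_Q$ is a signed sum of $Q^{o(1)}$ functions of the form
\[
G(x)=\#\{y\in t+g^{-1}\Z:|x-y|\leq\rho\},\qquad t\in\R,\quad g\mid q,\quad\rho=\rho(q).
\]
Let $G'$ be another such function, with parameters $t'$, $g'\mid q'$ and $\rho'=\rho(q')$. Put $w=\mathbf 1_{[-\rho,\rho]}*\mathbf 1_{[-\rho',\rho']}$. This function has integral $4\rho\rho'$ and total variation $4\min\{\rho,\rho'\}$. Comparing a Riemann sum with the integral, we get
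\begin{align*}
\int_0^1GG'&=\gcd(g,g')\sum_{k\in\Z}w\Big(t-t'+\frac k{\operatorname{lcm}(g,g')}\Big)\\
&=\int_0^1G\int_0^1G'+O\big(\gcd(q,q')\min\{\rho,\rho'\}\big).
\end{align*}
Since $\sum_{q'\leq q}\gcd(q,q')\leq q\,\mathrm d(q)$, it follows that $\int_0^1(N_Q-M_Q)^2\leq Q^{o(1)}\Sigma_Q$. This proves \eqref{eq:L1} along the chosen values of $Q$.

\medskip
\noindent\textbf{Step 2.} We show that almost every $x\in F\cap(0,1)$ satisfies $|x-p/q|\leq\rho(q)$ for infinitely many good fractions $p/q$. Otherwise there are $q_1\in\N$ and a set $Z\subset F\cap(0,1)$ of positive measure on which this inequality has no good solution with $q\geq q_1$. By the Lebesgue density theorem there is an interval $B\subset(0,1)$ of positive length with $|B\setminus Z|\leq\gamma|B|/4$.

Proposition \ref{prop:good} applies to $B$. For large $q$, the interval of radius $\rho(q)$ about each fraction that it supplies lies in $B\setminus Z$. Hence, by \eqref{eq:gamma},
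\[
\int_{B\setminus Z}N_Q\geq\sum_{q\leq Q}\theta_qq|B|\rho(q)-O(1)\geq\frac\gamma2|B|M_Q-O(1).
\]
Now \eqref{eq:L1} gives $|B\setminus Z|\geq\gamma|B|/2$, a contradiction.

\medskip
\noindent\textbf{Step 3.} If $|x-p/q|\leq\rho(q)$, then $\dist(x,I(p/q))\leq\rho(q)+\Psi(q)\leq f(\delta(q))$. So by Step 2, Lemma \ref{lem:MTP} applies to the windows of the good fractions. Together with Lemma \ref{lem:F}, it gives $\cH^f(E(\Psi,\omega))=\infty$.
\end{proof}

\begin{cor}\label{cor:dense}
There is $\beta=\beta(A)>0$ with the following property. Suppose that for all large $Q$, condition \eqref{eq:dagger} fails for at most $\beta Q$ integers $q\in[Q,2Q)$. Then all conclusions of Theorem \ref{thm:main} hold.
\end{cor}

\begin{proof}
Let $\beta=1/(4\cdot L!)$. Since $\sum_{q<2Q}q/\varphi(q)\ll Q$, there is $K$ such that for every $Q$ at most $\beta Q$ integers $q<2Q$ have $q/\varphi(q)>K$. Let $\cQ$ consist of the large integers $q\equiv1\pmod{L!}$ that satisfy \eqref{eq:dagger} and $q/\varphi(q)\leq K$. For large $Q$, at least $\beta Q$ of them lie in $[Q,2Q)$. They are free by Lemma \ref{lem:free}(b). So $E(\Psi,\omega)$ is uncountable by Proposition \ref{prop:measure}.

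Suppose that $\delta$ is non-increasing. Then for large $j$
\[
\sum_{q\in\cQ\cap[2^j,2^{j+1})}qf(\delta(q))\geq\beta4^jf(\delta(2^{j+1}))\geq\frac\beta8\sum_{2^{j+1}\leq q<2^{j+2}}qf(\delta(q)).
\]
The divergence case therefore follows from Proposition \ref{prop:measure}(a). The convergence case follows from Lemma \ref{lem:upper}. Finally, the right side of \eqref{eq:upper} is at most $1$, so taking $f(r)=r^t$ with $0<t<1$ gives equality there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $A=1$. Take $\lambda=C$ if $1/\Psi$ is integer valued, and $\lambda=C/2$ otherwise. By Corollary \ref{cor:dense}, it is enough to verify \eqref{eq:dagger} for all large $q$.

Put $m=\lfloor1/\Psi(q)\rfloor$, so that $\delta(q)\geq C\Psi(m)$. Suppose that $r/s$ blocks $p/q$. Comparing lengths gives
\begin{equation}\label{eq:length}
\delta(q)<2\lambda\Psi(s).
\end{equation}
If $s>q/\Psi(q)$, then $\Psi(s)\leq\Psi(m)/q$ by \eqref{eq:standing}. This contradicts \eqref{eq:length} for large $q$.

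Now suppose that $q\mid s$. Then $r/s-p/q=k/s$ with $k\in\Z\setminus\{0\}$. For large $q$, \eqref{eq:approx} gives
\begin{equation}\label{eq:ks}
\left|\frac ks-\Psi(q)\right|<\lambda\Psi(s)<\frac1{s(s+1)}.
\end{equation}
If $s<m$, then $0<\Psi(q)\leq1/(s+1)$, which is incompatible with \eqref{eq:ks}. So $s\geq m$, and hence $\delta(q)\geq C\Psi(s)$. When $\lambda=C/2$, this contradicts \eqref{eq:length}.

It remains to consider the case $\Psi(q)=1/m$ and $\lambda=C$. The left side of \eqref{eq:ks} is then zero or at least $1/(sm)\geq1/s^2$, so it is zero. Thus $r/s$ is an endpoint of $I(p/q)$, and blocking means that $\delta(q)<C\Psi(s)$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The statements involving $\lambda'$ follow from Lemma \ref{lem:upper}. For the others take $A=b+1$. If $s>q^A/\Psi(q)$, then $\Psi(s)\leq\delta(q)/q$ by \eqref{eq:standing} and \eqref{eq:poly}. For large $q$ such a fraction $r/s$ cannot block $p/q$, since blocking implies \eqref{eq:length}. So every large $q\in\cQ_\lambda$ is free by Lemma \ref{lem:free}(a). If $\cQ_\lambda$ is infinite, Proposition \ref{prop:measure} shows that $E(\Psi,\omega)$ is uncountable.

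Note that $D(\lambda)\leq1$. Let $0<t<D(\lambda)$, and choose $\epsilon\in(0,1/2]$ with $t+\epsilon<D(\lambda)$. For large $q$ we have $\delta(q)\leq1/q$, so $q^{1-\epsilon}\delta(q)^t\geq q\delta(q)^{t+\epsilon}$. Hence Proposition \ref{prop:measure}(b) applies with $f(r)=r^t$, and $\dim_HE(\Psi,\omega)\geq t$.
\end{proof}

\section{Proof of Theorems \ref{thm:power} and \ref{thm:allomega}}\label{sec:power}

Given $\mu\in(2,\tau)$, we take $\lambda=2$ and $A=\lceil(\tau+1)/(\tau-\mu)\rceil$, so that Lemma \ref{lem:power} applies.

\begin{proof}[Proof of Theorem \ref{thm:power}]
Fix $\mu\in(2,\tau)$. Let $\beta$ be given by Corollary \ref{cor:dense}, and then let $c$ be given by Proposition \ref{prop:roth}. Suppose that $\omega(q)\geq e^{-cq/3}$ for large $q$. Then $2q/\omega(q)\leq e^{cQ}$ whenever $Q$ is large and $q\in[Q,2Q)$. By Lemma \ref{lem:power} and Proposition \ref{prop:roth}, condition \eqref{eq:dagger} fails for at most $\beta Q$ of these $q$. Corollary \ref{cor:dense} now proves the theorem, with $c/3$ in place of $c$.
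\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allomega}]
Statement (3) was proved in Section \ref{sec:empty}.

(1) Fix a rational $\mu>2$. For given $v\geq q\geq2$ and $u$, the set of $\tau>2$ satisfying \eqref{eq:star} has measure $O(v^{-\mu})$, and it is empty unless $1\leq u\leq2v/q$. We have
\[
\sum_{q\geq2}\frac1q\sum_{v\geq q}v^{1-\mu}\ll\sum_{q\geq2}q^{1-\mu}<\infty.
\]
By the Borel--Cantelli lemma, for almost every $\tau>2$ only finitely many $q$ admit a solution of \eqref{eq:star} with $v\geq q$. For almost every $\tau$ this holds for all rational $\mu>2$ simultaneously, and we may then choose $\mu<\tau$. By Lemma \ref{lem:power}, condition \eqref{eq:dagger} holds for all large $q$, whatever $\omega$ is. Now apply Corollary \ref{cor:dense}.

(2) Write $\tau-1=a/b$ in lowest terms, so that $b\geq2$. Fix $\mu\in(2,\tau)$ and a prime $\ell>L$. Consider the integers $q=\ell m^b$, where $m>\ell$ is prime. For these, \eqref{eq:star} implies
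\[
\left|\frac{m^au}v-\ell^{-a/b}\right|\leq v^{-\mu}.
\]
Roth's theorem \cite{Roth} states that if $\zeta$ is a real algebraic irrational and $\mu>2$, then $|\zeta-w/v|>v^{-\mu}$ for all $w\in\Z$ and all sufficiently large $v\in\N$. We apply it to $\zeta=\ell^{-a/b}$. It shows that for large $m$, inequality \eqref{eq:star} has no solution with $v\geq q$. By Lemmas \ref{lem:power} and \ref{lem:free}(b), $q$ is free for all large $m$. Since $q/\varphi(q)\leq4$, Proposition \ref{prop:measure} shows that $E(\Psi_\tau,\omega)$ is uncountable.
\end{proof}

\end{document}
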